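\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[marginratio={1:1,1:1},totalwidth=408pt,totalheight=612pt]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cr}{C^*_r}
\newcommand{\Zst}{\mathcal{Z}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\Ad}{Ad}

\title[Central sequences and selflessness]{Central sequences and selflessness for twisted group $C^*$-algebras}
\author{Claude}
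\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group that is virtually abelian, finitely generated virtually nilpotent, or locally finite FC-hypercentral. Omland proved that $\Cr(G,\sigma)$ is selfless if and only if Kleppner's condition holds, and computed its nuclear dimension for abelian $G$. We give a short proof of this theorem. For abelian groups, a pigeonhole argument produces two central sequences of group unitaries that commute up to a nontrivial root of unity. This yields $\Zst$-stability without inductive limit decompositions, and even without simplicity. The nilpotent case takes a short induction on the Hirsch length, and finite extensions are handled by the Pimsner--Popa inequality, following Bell.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\neq\C$ be a separable unital $C^*$-algebra with a faithful tracial state. Following Robert \cite{Robert}, one calls $A$ \emph{selfless} if its diagonal embedding into some norm ultrapower extends, from the first factor, to a trace-preserving embedding of the reduced free product $A\star A$. For an FC-hypercentral group $G$ with a two-cocycle $\sigma$, Kleppner's condition makes $\Cr(G,\sigma)$ simple with a unique tracial state \cite{BO}, and selflessness then amounts to absorption of the Jiang--Su algebra $\Zst$. The purpose of this note is to give a simpler proof of the first main theorem of Omland's paper \cite{Omland}.

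\begin{mainthm}[Omland]\label{t:main}
Let $\sigma$ be a two-cocycle on a countably infinite group $G$ of one of the following kinds: virtually abelian; finitely generated and virtually nilpotent; locally finite and FC-hypercentral. Then $\Cr(G,\sigma)$ is selfless if and only if $(G,\sigma)$ satisfies Kleppner's condition.

When the condition holds, $\Cr(G,\sigma)$ is $\Zst$-stable and $\dn\Cr(G,\sigma)\leq1$. If in addition $G$ is abelian, this dimension equals $0$ if $G$ is a torsion group and $1$ if it is not.
\end{mainthm}

The proof in \cite{Omland} approximates an abelian group by finitely generated subgroups. If the commutator bicharacter has a value of infinite order, it appeals to a theorem of Enstad and Vilalta \cite{EV}. Otherwise it describes the approximating algebras as homogeneous algebras, arranges slow dimension growth, and applies a theorem of Tikuisis \cite{Tikuisis}. Virtually abelian groups require a reduction to a corner and Szab\'o's equivariant $\Zst$-stability theorem for cocycle actions \cite{Szabo}. The virtually nilpotent case is deduced from the main theorem of Eckhardt and Wu \cite{EW}, which rests on the theory of long thin covers \cite{HWlong}.

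We use none of these four theorems, and no result of \cite{Omland}. Our starting point is that the unitary of a central group element commutes with the other group unitaries up to a character. Since the characters form a compact group, many such unitaries are almost central. For abelian groups they verify the Dadarlat--Toms criterion for $\Zst$-stability directly (Section~\ref{sec:abelian}). For nilpotent groups they are either central or supply Rokhlin towers (Section~\ref{sec:nilpotent}). One comparison argument then passes to finite extensions in both cases (Section~\ref{sec:extensions}). A reader willing to quote \cite{EW}, as is done in \cite{Omland}, can skip Section~\ref{sec:nilpotent}.

Each step has a predecessor. Almost central rotation algebras were used by Blackadar, Kumjian and R{\o}rdam for nonrational noncommutative tori \cite{BKR}. What we add is a covering argument that needs neither finite generation nor irrationality. Induction on the Hirsch length, using central fibers and Rokhlin dimension, is the strategy of Eckhardt and McKenney \cite{EM}, and the conclusion of Section~\ref{sec:nilpotent} is known \cite[Theorem~1.6]{BEV}. By letting the cocycle choose the quotient $\Z$, we avoid their use of strongly outer actions and of the structure of simple tori. The argument of Section~\ref{sec:extensions} is Bell's proof of \cite[Theorem~C]{Bell}, adapted to a subalgebra that may have several traces, and we give it in full.

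\section{Preliminaries}\label{sec:prelim}

Two-cocycles are normalized and take values in $\T$. The algebra $\Cr(G,\sigma)$ is generated by the unitaries $u_g$ on $\ell^2(G)$ given by $u_g\delta_h=\sigma(g,h)\delta_{gh}$, so that $u_gu_h=\sigma(g,h)u_{gh}$. Selflessness always refers to the faithful tracial state $\tau$ with $\tau(u_g)=0$ for $g\neq e$. For $N\leq G$ we identify $\Cr(N,\sigma)$ with the subalgebra generated by $\{u_g:g\in N\}$. All our groups are countable and amenable. Hence $\Cr(G,\sigma)$ is separable and nuclear, and it is universal for $\sigma$-projective unitary representations \cite{PR}.

\emph{Kleppner's condition} asks that every $g\neq e$ with finite conjugacy class commute with some $h$ for which $\sigma(g,h)\neq\sigma(h,g)$. A group is \emph{FC-hypercentral} if none of its nontrivial quotients is ICC. Such groups are amenable, and they include the virtually nilpotent groups.

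We write $\precsim$ for Cuntz subequivalence, and $d_\rho(a)=\lim_n\rho(a^{1/n})$ for a tracial state $\rho$, extended to matrices in the usual way. A simple unital nuclear $C^*$-algebra $A$ has \emph{strict comparison} if $a\precsim b$ whenever $a,b\in M_n(A)_+$ and $d_\rho(a)<d_\rho(b)$ for all tracial states $\rho$. Recall that $a+b\precsim a\oplus b$ for positive $a,b$. Moreover,
\begin{equation}\label{e:cuntz}
c=c^*\leq b\ \text{ and }\ b\geq0\quad\Longrightarrow\quad c_+\precsim b,
\end{equation}
because $c_+^3=c_+cc_+\leq c_+bc_+$.

The first two theorems reduce Theorem~\ref{t:main} to $\Zst$-stability, in the same way as in \cite{Omland}.

\begin{theorem}[{\cite[Theorem~3.1]{BO}}]\label{t:BO}
If $G$ is FC-hypercentral, then $\Cr(G,\sigma)$ is simple if and only if it has a unique tracial state, if and only if Kleppner's condition holds.
\end{theorem}

\begin{theorem}\label{t:reg}
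Let $A$ be a simple, separable, unital, nuclear, infinite-dimensional $C^*$-algebra that has a tracial state.
\begin{itemize}
\item[(a)] If $\dn A<\infty$, then $A$ is $\Zst$-stable \cite{Winter}.
\item[(b)] If $A$ is $\Zst$-stable, then it has strict comparison \cite[Corollary~4.6]{Rordam} and $\dn A\leq1$ \cite{CETWW}.
\item[(c)] Suppose that the tracial state is unique. Then strict comparison implies $\Zst$-stability \cite{MS}, and $\Zst$-stability implies selflessness \cite[Theorem~3]{Ozawa}.
\end{itemize}
\end{theorem}

In the other direction, selfless algebras are simple \cite[Theorem~3.1]{Robert}. We also use that nuclear dimension does not increase in quotients, and that a separable $C^*$-algebra has nuclear dimension zero exactly when it is AF \cite{WZ}.

The remaining tools are general facts that do not involve group algebras. Fix a free ultrafilter $\omega$ and write $F(D)=D^\omega\cap D'$ for the norm central sequence algebra.

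\begin{theorem}\label{t:tools}
Let $D$ be a separable unital $C^*$-algebra.
\begin{itemize}
\item[(a)] If $F(D)$ unitally contains a separable subhomogeneous $C^*$-algebra without characters, then $D$ is $\Zst$-stable \cite{DT}, see \cite[Theorem~2.5]{KR}.
\item[(b)] If $u\in D$ is a central unitary and $D_t=D/\overline{(u-t)D}$, then
\[
\dn D+1\leq2\sup_{t\in\T}\,(\dn D_t+1),
\]
see \cite[Lemma~3.1]{Carrion} and \cite[Lemma~3.3]{HW}.
\item[(c)] Let $\alpha$ be an automorphism of $D$. Suppose that for every $m\geq1$ there are positive elements $f_j\in F(D)$, $j\in\Z/2m\Z$, with sum $1$, such that $\alpha(f_j)=f_{j+2}$, and $f_if_j=0$ for distinct $i,j$ of equal parity. Then $\alpha$ has Rokhlin dimension at most one, and so by \cite[Theorem~4.1]{HWZ},
\[
\dn(D\rtimes_\alpha\Z)+1\leq8(\dn D+1).
\]
\end{itemize}
\end{theorem}

\section{Countable abelian groups}\label{sec:abelian}

In this section $N$ is a countable abelian group, written additively, with a two-cocycle $\sigma$. We have $u_xu_y=\beta(x,y)u_yu_x$ for the bicharacter $\beta(x,y)=\sigma(x,y)\overline{\sigma(y,x)}$. Its radical
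\[
R=\{x\in N:\beta(x,y)=1\text{ for all }y\in N\}
\]
is the set of $x$ for which $u_x$ is central.

\begin{proposition}[Abelian groups]\label{p:abelian}
If $R$ has infinite index in $N$, then $B=\Cr(N,\sigma)$ is $\Zst$-stable.
\end{proposition}

\begin{proof}
For $n\geq1$ and a finite set $S\subseteq N$, put
\[
U_n(S)=\{x\in N:|\beta(x,s)-1|<1/n\text{ for all }s\in S\}.
\]
The homomorphism $x\mapsto(\beta(x,s))_{s\in S}$ has totally bounded image in $\T^S$, so finitely many translates of $U_n(S)$ cover $N$. In particular $U_n(S)\not\subseteq R$.

Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets with union $N$. Choose first a finite set $T_n$ and then an element $x_n$ such that
\[
N=T_n+U_n(S_n),\qquad x_n\in U_n(S_n\cup T_n)\setminus R.
\]
Each $\beta(x_n,N)$ is a nontrivial subgroup of $\T$. Along a subsequence, either these subgroups are all the same finite group, or their (possibly infinite) orders tend to infinity. In both cases there are a root of unity $\zeta\neq1$ and elements $g_n\in N$ with $\beta(x_n,g_n)\to\zeta$ along that subsequence. In the second case one can take $\zeta=-1$.

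Write $g_n=t_n+y_n$ with $t_n\in T_n$ and $y_n\in U_n(S_n)$. Since $|\beta(x_n,t_n)-1|<1/n$, we also have $\beta(x_n,y_n)\to\zeta$. Both $x_n$ and $y_n$ lie in $U_n(S_n)$, and $\|u_xu_s-u_su_x\|=|\beta(x,s)-1|$. So the corresponding subsequences of $(u_{x_n})$ and $(u_{y_n})$ define unitaries $v,w\in F(B)$ with
\[
vw=\zeta wv.
\]
The algebra $C^*(v,w)$ has no characters, since $\zeta\neq1$. If $q$ is the order of $\zeta$, then $v^q$ and $w^q$ are central in it, so the range of any irreducible representation is spanned by the images of the $q^2$ elements $v^iw^j$ with $0\leq i,j<q$. Thus $C^*(v,w)$ is subhomogeneous, and Theorem~\ref{t:tools}(a) applies.
\end{proof}

The exact value of the nuclear dimension needs one more fact. It is proved in \cite[Lemma~3.2]{Omland} by $K$-theory. We use instead a familiar winding number computation, compare \cite{Exel}.

\begin{lemma}\label{l:notAF}
If $N$ has an element $x$ of infinite order, then $\Cr(N,\sigma)$ is not AF.
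\end{lemma}

\begin{proof}
Since $\R$ is divisible, there is a homomorphism $p\colon N\to\R$ with $p(x)=1$. The formula $\gamma_t(u_y)=e^{itp(y)}u_y$ defines $\tau$-preserving automorphisms $\gamma_t$ for $t\in\R$.

Suppose that the algebra is AF. Then every unitary is a limit of exponentials, so there is a self-adjoint $a$ in the linear span of the $u_y$ such that $w=u_xe^{ia}$ satisfies $\|w-1\|<1$. The paths $a_t=\gamma_t(a)$ and $w_t=\gamma_t(w)=e^{it}u_xe^{ia_t}$ are smooth in norm, and both $\tau(a_t)$ and $\tau(\log w_t)=\tau(\gamma_t(\log w))$ are constant. Differentiating the power series of $\log$ and $\exp$ under the trace gives the contradiction
\[
0=\frac{d}{dt}\tau(\log w_t)=\tau(w_t^{-1}\dot w_t)=i+i\tau(\dot a_t)=i.\qedhere
\]
\end{proof}

\section{Finitely generated nilpotent groups}\label{sec:nilpotent}

Let $N$ be a finitely generated nilpotent group. Its subgroups and quotients are again finitely generated and nilpotent. The Hirsch length $h(N)$ is finite, is additive over extensions, and vanishes only when $N$ is finite. If $N$ is infinite, it has a central element of infinite order. For these facts see \cite[Sections~5.2 and~5.4]{Robinson}.

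\begin{proposition}[Nilpotent groups]\label{p:nilpotent}
For every finitely generated nilpotent group $N$ and every two-cocycle $\sigma$, we have $\dn\Cr(N,\sigma)+1\leq8^{h(N)}$.
\end{proposition}

\begin{proof}
We use induction on $h(N)$. Put $B=\Cr(N,\sigma)$. If $h(N)=0$, then $B$ is finite-dimensional. Otherwise pick a central $z\in N$ of infinite order. The equation
\[
u_gu_zu_g^*=\chi(g)u_z\qquad(g\in N)
\]
defines a homomorphism $\chi\colon N\to\T$ with $\chi(z)=1$.

Suppose that $\chi(N)$ is finite. After replacing $z$ by a power, we may assume that $u_z$ is central in $B$. In the fiber $B_t=B/\overline{(u_z-t)B}$, every $u_{z^n}$ becomes a scalar. So the images of the $u_g$, with $g$ in a transversal for $N/\langle z\rangle$ containing $e$, form a projective representation of $N/\langle z\rangle$ that generates $B_t$. Hence $B_t$ is a quotient of $\Cr(N/\langle z\rangle,\sigma_t)$ for some two-cocycle $\sigma_t$. As $h(N/\langle z\rangle)=h(N)-1$, the bound follows from the induction hypothesis and Theorem~\ref{t:tools}(b).

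Suppose that $\chi(N)$ is infinite. Being finitely generated and abelian, it maps onto $\Z$. So there is a surjection $p\colon N\to\Z$ whose kernel $K$ contains $\ker\chi$, and in particular $z$. Put $D=\Cr(K,\sigma)$, choose $s\in N$ with $p(s)=1$, and let $\alpha=\Ad u_s|_D$. The algebra $B$ is generated by $D$ and $u_s$, so it is a quotient of $D\rtimes_\alpha\Z$. As $h(K)=h(N)-1$, it remains to check the hypothesis of Theorem~\ref{t:tools}(c).

Fix $m\geq1$ and put $\zeta=e^{-2\pi i/m}$. The powers of $\chi$ separate the points of the abelian group $N/\ker\chi$, so they are dense in its dual. Hence there are integers $n_l$ with $\chi(g)^{n_l}\to\zeta^{p(g)}$ for all $g\in N$. Since $u_gu_z^nu_g^*=\chi(g)^nu_z^n$, the sequence $(u_z^{n_l})_l$ defines a unitary $v\in F(D)$ with $\alpha(v)=\zeta v$. For $j\in\Z/2m\Z$, let $\varphi_j\in C(\T)$ equal $1$ at $e^{\pi ij/m}$, vanish at the other $2m$-th roots of unity, and be linear in the angle in between. These functions sum to $1$, distinct ones of equal parity are orthogonal, and $\varphi_j(\zeta t)=\varphi_{j+2}(t)$. So the elements $f_j=\varphi_j(v)$ are as required.
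\end{proof}

\section{Finite extensions}\label{sec:extensions}

In the next two results, $G$ is countably infinite and amenable, $A=\Cr(G,\sigma)$ is simple with unique tracial state $\tau$, and $B=\Cr(N,\sigma)$ for a normal subgroup $N$ of finite index $k$. For a coset $C\in G/N$, let $P_C$ be the projection onto $\ell^2(C)$, and put $E(a)=\sum_CP_CaP_C$. Then $E$ fixes $u_g$ for $g\in N$ and annihilates the other $u_g$. So it is a $\tau$-preserving conditional expectation of $A$ onto $B$, and it commutes with every $\Ad u_g$.

\begin{lemma}\label{l:index}
The following hold.
\begin{itemize}
\item[(a)] $a\leq kE(a)$ for every $a\in A_+$.
\item[(b)] $\rho\leq k\tau|_B$ for every tracial state $\rho$ on $B$.
\item[(c)] $B$ is a finite direct sum of simple infinite-dimensional $C^*$-algebras.
\end{itemize}
\end{lemma}

\begin{proof}
(a) This is the Pimsner--Popa inequality. For $\xi\in\ell^2(G)$, the Cauchy--Schwarz inequality gives $\|a^{1/2}\xi\|^2\leq k\sum_C\|a^{1/2}P_C\xi\|^2$.

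(b) The trace $\rho\circ\Ad u_g$ on $B$ depends only on the coset of $g$. Let $\bar\rho$ be the average of these $k$ traces. The state $\bar\rho\circ E$ is invariant under every $\Ad u_g$, so it is tracial and equals $\tau$. Thus $\rho\leq k\bar\rho=k\tau|_B$.

(c) A maximal ideal of $B$ has finitely many distinct conjugates $I_1,\dots,I_l$ under the $\Ad u_g$. Their intersection $J$ is invariant, so the closed span of $\bigcup_gJu_g$ is an ideal of $A$. It is proper because $E$ maps it into $J$. Hence $J=0$, and $B\cong\bigoplus_jB/I_j$ by the Chinese remainder theorem. The summands are simple and mutually isomorphic, and they are infinite-dimensional because $N$ is infinite.
\end{proof}

\begin{proposition}[Finite extensions]\label{p:ext}
If $B$ is $\Zst$-stable, then so is $A$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:reg}(c) it suffices to show that $a\precsim b$ for $a,b\in M_n(A)_+$ with $d_\tau(a)<d_\tau(b)$. We shall only use uniqueness of the trace on $A$, nuclearity and $\Zst$-stability of $B$, and the conclusions of Lemma~\ref{l:index}. All of these also hold for $M_n(B)\subseteq M_n(A)$ with the normalized trace, part (a) by the same proof. So we may assume that $n=1$.

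We first claim that if $c_1,c_2\in A_+$ satisfy $d_\tau(c_1)=d_\tau(c_2)$ and $\delta>0$, then there are $x\in A$ and $r\in B_+$ with
\begin{equation}\label{e:claim}
c_1\leq x^*c_2x+r,\qquad \rho(r)<\delta\ \text{ for every tracial state $\rho$ on $B$}.
\end{equation}
Since $\tau$ is the only tracial state, $M=\pi_\tau(A)''$ is a finite factor. The support projections of $c_1$ and $c_2$ have equal trace, so they are $v^*v$ and $vv^*$ for some $v\in M$. The elements $y_\eta=(c_2+\eta)^{-1/2}vc_1^{1/2}$ satisfy $y_\eta^*c_2y_\eta\to c_1$ strongly as $\eta\downarrow0$. Fixing a small $\eta$ and applying Kaplansky's density theorem to $y_\eta$, we find $x\in A$ with $\tau(|c_1-x^*c_2x|)<\delta/k^2$. Then $r=kE(|c_1-x^*c_2x|)$ satisfies \eqref{e:claim} by Lemma~\ref{l:index}(a) and (b).

Now put $s=d_\tau(a)$ and $t=d_\tau(b)$, so that $0\leq s<t\leq1$. The algebra $B$ contains $\Zst$ unitally, and $\Zst$ contains a unital copy of $C([0,1])$ on which its unique tracial state is Lebesgue measure \cite[Theorem~2.1]{Rordam}. In this copy, let $a_0$ be the function $\lambda\mapsto(s-\lambda)_+$, and let $b_0$ be $1$ on $[0,s]$, $0$ on $[t,1]$, and linear on $[s,t]$. For every tracial state $\rho$ on $B$,
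\[
d_\rho(a_0)=s,\qquad d_\rho(b_0)=t,\qquad\rho(b_0)=(s+t)/2.
\]
Given $\varepsilon>0$, choose $\delta>0$ with $s+\delta/\varepsilon<(s+t)/2-\delta$. By \eqref{e:claim} there are $x,y\in A$ and $r,r'\in B_+$ with
\[
a\leq x^*a_0x+r,\qquad b_0\leq y^*by+r',
\]
and $\rho(r),\rho(r')<\delta$ for all $\rho$. As $(b_0-r')_+$ is a contraction, every $\rho$ satisfies
\[
d_\rho\big(a_0\oplus(r-\varepsilon)_+\big)\leq s+\delta/\varepsilon<\rho(b_0-r')\leq d_\rho\big((b_0-r')_+\big).
\]
Each simple summand of $B$ is $\Zst$-stable, and so has strict comparison by Theorem~\ref{t:reg}(b). This gives the middle step in
\[
(a-\varepsilon)_+\precsim a_0\oplus(r-\varepsilon)_+\precsim(b_0-r')_+\precsim b.
\]
The outer steps follow from \eqref{e:cuntz}, applied to $a-\varepsilon\leq x^*a_0x+(r-\varepsilon)_+$ and to $b_0-r'\leq y^*by$. Since $\varepsilon$ was arbitrary, $a\precsim b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
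Put $A=\Cr(G,\sigma)$. All three kinds of groups are FC-hypercentral, so Theorem~\ref{t:BO} applies. If $A$ is selfless, then it is simple, and Kleppner's condition follows. Assume conversely that Kleppner's condition holds, so that $A$ is simple with a unique tracial state. We show that $A$ is $\Zst$-stable.

If $G$ is locally finite, then $A$ is AF, and Theorem~\ref{t:reg}(a) applies. In the other two cases, $G$ has a normal subgroup $N$ of finite index that is abelian, or finitely generated and nilpotent. By Lemma~\ref{l:index}(c), $B=\Cr(N,\sigma)$ is a finite direct sum of simple infinite-dimensional algebras. Suppose that $N$ is abelian. The center of $B$ is finite-dimensional and contains the linearly independent unitaries $u_x$ with $x\in R$. So $R$ is finite, hence of infinite index in $N$, and $B$ is $\Zst$-stable by Proposition~\ref{p:abelian}. If $N$ is finitely generated and nilpotent, then $B$ is $\Zst$-stable by Proposition~\ref{p:nilpotent} and Theorem~\ref{t:reg}(a), applied to each summand. In either case $A$ is $\Zst$-stable by Proposition~\ref{p:ext}.

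By Theorem~\ref{t:reg}(b) and (c), $A$ is selfless and $\dn A\leq1$. Finally, let $G$ be abelian. If $G$ is torsion, then it is locally finite, so $A$ is AF and $\dn A=0$. Otherwise $\dn A=1$ by Lemma~\ref{l:notAF}.
\end{proof}

\section{An example and scope}\label{sec:scope}

\begin{example}[An infinite-dimensional noncommutative torus]
Let $N$ be free abelian on $e_1,e_2,\dots$, with $\beta(e_j,e_k)=e^{2\pi i/(j+k)}$ for $j<k$. This is \cite[Example~3.5]{Omland}, where $\Zst$-stability comes from slow dimension growth. Here suitable central sequences can be written down. Put
\[
x_n=n(e_{2n-1}-e_{2n+1}),\qquad y_n=e_{2n}.
\]
For fixed $j$, both $\beta(e_j,x_n)$ and $\beta(e_j,y_n)$ are $1+O(1/n)$, whereas
\[
\beta(x_n,y_n)=\exp\Big(2\pi i\Big(\frac{n}{4n-1}+\frac{n}{4n+1}\Big)\Big)\longrightarrow-1.
\]
So the central sequence algebra contains two anticommuting unitaries.
\end{example}

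\begin{remark}[Scope]
Proposition~\ref{p:abelian} does not assume simplicity. Its converse is clear, since all irreducible representations are finite-dimensional when $[N:R]<\infty$. Thus, for a countable abelian group $N$, the algebra $\Cr(N,\sigma)$ is $\Zst$-stable if and only if $[N:R]=\infty$. For finitely generated $N$ this is \cite[Theorem~4.11]{EV}, and the general case was left open in \cite[Remark~6.5]{Omland}. We do not address Omland's conjecture that Theorem~\ref{t:main} extends to all countably infinite FC-hypercentral groups. Nor do we revisit the theorem on selfless inclusions in \cite{Omland}, whose proof is independent of Theorem~\ref{t:main}.
\end{remark}

\end{document}
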